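\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[left=1.3in,right=1.3in,top=1.25in,bottom=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Nash}{\mathrm{Nash}}
\newcommand{\LQRE}{\mathrm{LQRE}}

\title{Statistic Response Equilibria by Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sandomirskiy, Sung, Tamuz and Wincelberg showed that monotonicity, bracketing
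and anonymity force players to best respond, or to logit respond, to a single
statistic of their payoffs. We give a short, self-contained proof. It constructs
no test games, obtains both cases from one separating functional, and applies
equally to restricted classes such as zero-sum or symmetric games.
\end{abstract}

\section{Introduction}

Picture an observer who follows a player through a long evening of games and
keeps a ledger. Each entry names two actions from one game, the payoff
distribution that each offered, and how often one was chosen relative to the
other. The observer wants a single formula that accounts for the whole ledger.
If each entry is a linear inequality in the unknowns of the formula, then the
only obstacle is that several entries might add up to a contradiction. But if
the player may play several games at once just as she plays them one at a time,
then a sum of entries is itself an entry. Any contradiction must therefore be
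visible in a single game.

We turn this observation into a proof of the main theorem of
\citet*[Theorem~2]{sstw}, henceforth SSTW. The theorem concerns anonymous
solution concepts that respect first-order stochastic dominance and allow
unrelated games to be played independently. It says that such a concept selects
only best responses, or only logit responses, to one monotone additive statistic
of the payoff distribution (Theorem~\ref{th_main}).

The original proof occupies four appendices (B, D, E and F). It first divides
solution concepts into a Nash-like and a logit-like class. For each class it
designs test games that confront a player with a prescribed lottery, and it
reads the statistic off her choices. It then passes from rational to arbitrary
probabilities by approximation. Along the way it relies on a theorem of Aubrun
and Nechita on stochastic dominance between long independent sums, and on the
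representation theorem of \citet*{mpst}.

Our proof needs none of these steps. It consists of two short lemmas. The first
shows that the ledger contains no contradiction, and the second is a separation
lemma, which we prove from Zorn's lemma. The separating functional delivers the
statistic and the logit parameter together, and best responses appear when one
of its coefficients is zero. The complete argument is
Appendix~\ref{ap_main}.

Because we design no games, the argument also works on any class of games closed
under composition and renaming of players (Theorem~\ref{th_class}). This
addresses the question, raised in the conclusion of SSTW, of what the axioms
allow in zero-sum or symmetric games.

\subsection{Related literature}

The model, the axioms and Theorem~\ref{th_main} are due to SSTW, and theirs is
the only earlier proof that we know of. We also borrow their device of repeating
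a game to magnify a small payoff advantage (see their Claim~1). A companion paper
treats single-agent choice \citep*{sstw_logit}. Logit equilibria go back to
\citet*{mckelvey}. Different axioms for Nash and correlated equilibrium are
given by \citet*{brandl_brandt} and \citet*{brandl}.

Monotone additive statistics were characterized by \citet*{mpst}, from whom we
take the idea of encoding lotteries by their cumulant generating functions.
Passing between dominance in the presence of a background risk and dominance
between many independent copies is a familiar step in work on catalysis; see
\citet*{aubrun} and, for general ordered monoids, \citet*{fritz}.

Our separation lemma is not new. It is a form of the Hahn--Banach theorem, and
a special case of the existence of states on ordered abelian groups
\citep*{goodearl}; see \citet*{kaufman} for semigroups. Its proof completes an
order in the manner of \citet*{szpilrajn} and \citet*{fuchs}. Obtaining a utility
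by completing a revealed preference, or by solving a system of linear
inequalities, is likewise classical \citep*{richter,scott}. Our contribution is
to find the system to which this method applies, and to show that the three
axioms make it consistent.

\section{Games, Lotteries, and Axioms}\label{sec_model}

A \emph{lottery} is a finitely supported probability distribution on $\R$. A
number $c$ also stands for the lottery that pays $c$ for sure. We write $X+Y$ for
the law of the sum of independent draws from $X$ and $Y$, and $X^m$ for the sum
of $m$ independent copies of $X$. We write $X\succeq Y$ if $X$ first-order
stochastically dominates $Y$, and $X\succ Y$ if in addition $X\neq Y$. The
following properties of this partial order are all that we use:
\begin{equation}\label{eq_order}
X\succeq Y\ \Longrightarrow\ X+Z\succeq Y+Z,\qquad
\max X\succeq X\succeq\min X,\qquad
X+c\succ X\ \text{ for }c>0.
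\end{equation}

Fix players $1,\dots,n$. In a \emph{game} $G=(A,u)$, player $i$ has a finite
action set $A_i$ and a payoff function $u_i\colon\prod_jA_j\to\R$. Under a mixed
strategy profile $p$, an action $a\in A_i$ yields the lottery $u_i(a,p_{-i})$,
whose randomness comes from the opponents' independent mixing. A \emph{solution
concept} $S$ specifies a nonempty set $S(G)$ of mixed strategy profiles for every
game $G$. It is a \emph{refinement} of $S'$ if $S(G)\subseteq S'(G)$ for every
$G$.

The first axiom forbids favoring a dominated lottery.

\begin{definition}
$S$ satisfies \emph{distribution-monotonicity} if there is no game $G$, profile
$p\in S(G)$, player $i$ and pair $a,b\in A_i$ with
$u_i(b,p_{-i})\succ u_i(a,p_{-i})$ and $p_i(b)<p_i(a)$.
\end{definition}

The second concerns two games $G=(A,u)$ and $H=(B,v)$ played side by side. In the
\emph{composite game} $G\otimes H$, player $i$ has action set $A_i\times B_i$ and
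receives the sum of her two payoffs. Given profiles $p$ for $G$ and $q$ for $H$,
the profile $p\times q$ has her choose $(a,a')$ with probability
$p_i(a)q_i(a')$. Her opponents then act independently in the two games, so
$(a,a')$ yields the lottery
\begin{equation}\label{eq_sum}
u_i(a,p_{-i})+v_i(a',q_{-i}).
\end{equation}

\begin{definition}
$S$ permits \emph{bracketing} if $p\times q\in S(G\otimes H)$ whenever
$p\in S(G)$ and $q\in S(H)$.
\end{definition}

For the third, let $\pi$ be a permutation of the players. In the game $G_\pi$
and the profile $p_\pi$, player $i$ takes over the actions, payoffs and strategy
of player $\pi(i)$.

\begin{definition}
$S$ satisfies \emph{anonymity} if $p_\pi\in S(G_\pi)$ whenever $p\in S(G)$ and
$\pi$ is a permutation.
\end{definition}

\section{Statistic Response Equilibria and Separation}\label{sec_main}

We next recall the solution concepts that the axioms single out.

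\begin{definition}
A \emph{monotone additive statistic} is a real-valued function $\Phi$ on
lotteries such that $\Phi[c]=c$ for $c\in\R$, $\Phi[X+Y]=\Phi[X]+\Phi[Y]$, and
$\Phi[X]\geq\Phi[Y]$ whenever $X\succeq Y$.
\end{definition}

\begin{definition}
Let $\Phi$ be a monotone additive statistic and $\lambda\geq0$. A profile $p$
belongs to $\Nash_\Phi(G)$ if each $p_i$ is supported on the maximizers of
$a\mapsto\Phi[u_i(a,p_{-i})]$. It belongs to $\LQRE_{\lambda\Phi}(G)$ if each
$p_i(a)$, as a function of $a$, is proportional to
$\exp\big(\lambda\Phi[u_i(a,p_{-i})]\big)$. A solution concept of either form is
a \emph{statistic response equilibrium} (SRE).
\end{definition}

\begin{theorem}[SSTW]\label{th_main}
Every solution concept that satisfies distribution-monotonicity and anonymity
and permits bracketing is a refinement of an SRE.
\end{theorem}

The full proof is in Appendix~\ref{ap_main}; here we explain where it comes from.
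Suppose that in some solution the actions $a$ and $b$ yield lotteries $X$ and
$Y$, and that $p_i(b)<\ee^tp_i(a)$. Under $\LQRE_{\lambda\Phi}$ this implies
$\lambda(\Phi[X]-\Phi[Y])+t\geq0$. Under $\Nash_\Phi$ it implies
$\Phi[X]-\Phi[Y]\geq0$, because $a$ is played. Put $\tau=1/(1+\lambda)$ in the
first case and $\tau=0$ in the second, and let $f=(1-\tau)\Phi$. Both conditions
become
\begin{equation}\label{eq_linear}
f[X]-f[Y]+\tau t\geq0.
\end{equation}
This inequality is linear in the unknown pair $(f,\tau)$. So are the
requirements that $f$ be additive and monotone, that $\tau\geq0$, and that
$f[c]+\tau c=c$.

Separation solves such a system unless finitely many of its inequalities add up
to a contradiction. By anonymity and bracketing, instances of~\eqref{eq_linear}
add up to another instance, since lotteries add and probabilities multiply. A
contradiction then takes the following form: $b$ is played less often than $a$,
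although $Y+Z\succeq X+Z+c$ for some lottery $Z$ and some $c>0$. When the game is
repeated, the advantage $c$ accumulates while $Z$ stays fixed. Eventually
distribution-monotonicity is violated.

Notice that we never need a given lottery to arise in a game. A lottery that does
not arise simply contributes no instance of~\eqref{eq_linear}. This is why no
test games are required.

\section{Restricted Classes of Games}\label{sec_class}

Call a class of games $\cG$ \emph{closed} if it contains $G\otimes H$ and $G_\pi$
for all $G,H\in\cG$ and all permutations $\pi$. Zero-sum games, symmetric games
and common-interest games are examples. The three axioms make sense for a
solution concept defined only on a closed class.

\begin{theorem}\label{th_class}
Let $S$ be defined on a closed class $\cG$ and satisfy the three axioms there.
Then there is a monotone additive statistic $\Phi$ such that either
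$S(G)\subseteq\Nash_\Phi(G)$ for all $G\in\cG$, or, for some $\lambda\geq0$,
$S(G)\subseteq\LQRE_{\lambda\Phi}(G)$ for all $G\in\cG$.
\end{theorem}

Theorem~\ref{th_class} is proved in Appendix~\ref{ap_class}. It shows that
restricting the domain in this way produces no new form of response. It can,
however, admit more statistics, since $\Nash_\Phi(G)$ now has to be nonempty only
for $G\in\cG$.

\section{Conclusion}

Bracketing makes the set of observed comparisons closed under addition, and
distribution-monotonicity keeps it consistent. A statistic response equilibrium
is a functional that is nonnegative on this set.

The argument is not constructive. Theorem~\ref{th_main} asserts only that a
suitable statistic exists, whereas the test games of SSTW also show how to
measure it. No such measurement is possible in the generality of
Theorem~\ref{th_class}: if each player's payoff depends only on her own action,
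all lotteries are degenerate and all statistics agree on them.

SSTW also ask what happens if bracketing is weakened to require only some
solution of the composite game with the given marginals. Our proof uses the fact
that probabilities multiply, and it leaves that question open.

\appendix

\section{Proof of Theorem~\ref{th_main}}\label{ap_main}

Let $S$ satisfy the three axioms. To be able to subtract lotteries, we encode $X$
by the function $\hat X(z)=\log\E[\ee^{zX}]$ of $z\in\R$. This function
determines $X$, and $\widehat{X+Y}=\hat X+\hat Y$. Hence
\[
\Gamma=\big\{(\hat X-\hat Y,\,t)\ :\ X,Y\text{ lotteries},\ t\in\R\big\}
\]
is an abelian group. We distinguish two kinds of elements.
\begin{itemize}
\item A \emph{dominance pair} is an element $(\hat Z-\hat W,s)$ with
$Z\succeq W$ and $s\geq0$.
\item A \emph{revealed pair} is an element $(\hat X-\hat Y,t)$ such that, for
some game $G$, solution $p\in S(G)$, player $i$ and actions $a,b\in A_i$,
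\begin{equation}\label{eq_revealed}
X=u_i(a,p_{-i}),\qquad Y=u_i(b,p_{-i}),\qquad p_i(b)<\ee^t\,p_i(a).
\end{equation}
\end{itemize}
Let $C\subseteq\Gamma$ be the set of finite sums of such pairs.

\begin{lemma}\label{lm_consistent}
If $c>0$, then $(-\hat c,-c)\notin C$.
\end{lemma}

\begin{proof}
Dominance pairs are closed under addition by~\eqref{eq_order}. So are revealed
pairs. Indeed, by anonymity we may assume that two given revealed pairs both come
from player~$1$, say from $(p,a,b,t)$ and $(q,a',b',t')$. By bracketing,
$p\times q$ is a solution of the composite game. By~\eqref{eq_sum}, its actions
$(a,a')$ and $(b,b')$ yield the sums of the corresponding lotteries, and
$p_1(b)q_1(b')<\ee^{t+t'}p_1(a)q_1(a')$.

Suppose that $(-\hat c,-c)\in C$. Since its second coordinate is negative, some
summand is a revealed pair. Collecting summands of each kind, and noting that
$(0,0)$ is a dominance pair, we get
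\[
(-\hat c,-c)=(\hat X-\hat Y,\,t)+(\hat Z-\hat W,\,s),
\]
where \eqref{eq_revealed} holds, $Z\succeq W$ and $s\geq0$. The second coordinate
gives $t<0$, so $p_i(b)<p_i(a)$. The first gives $Y+W=X+Z+c$, so
\[
Y+Z\succeq X+Z+c.
\]
Applying this $m$ times, to one copy of $Y$ at a time, yields
$Y^m+Z\succeq X^m+Z+mc$. Therefore
\[
Y^m+\max Z\succeq X^m+\min Z+mc,
\]
and $Y^m\succ X^m$ as soon as $mc>\max Z-\min Z$. By bracketing,
$p\times\dots\times p$ is a solution of the composite of $m$ copies of $G$. In
it, $(b,\dots,b)$ yields $Y^m$ and $(a,\dots,a)$ yields $X^m$, while their
probabilities satisfy $p_i(b)^m<p_i(a)^m$. This contradicts
distribution-monotonicity.
\end{proof}

The second lemma is the standard separation argument, and has nothing to do with
games.

\begin{lemma}\label{lm_separation}
Let $\Gamma$ be an abelian group with $\R$ as a subgroup, and let
$C\subseteq\Gamma$ be closed under addition. Suppose that $C\cap\R=[0,\infty)$,
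and that for each $g\in\Gamma$ there is a $d\in\R$ with $g+d\in C$. Then there is
an additive $F\colon\Gamma\to\R$ that is nonnegative on $C$ and is the identity
on~$\R$.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal set $P\supseteq C$ that is closed under
addition and contains no negative real number. For every $g$, either $g\in P$ or
$-g\in P$. Otherwise, by maximality, adjoining either one creates a negative
number: there are $x,y\in P$ and integers $j,k\geq1$ such that $x+jg$ and $y-kg$
are negative reals. But then so is $k(x+jg)+j(y-kg)=kx+jy\in P$.

Define $F(g)=\sup\{c\in\R: g-c\in P\}$. If $g-c\in P$ and $d-g\in P$, then
$d-c\in P$, and so $c\leq d$. Thus, for real $c$ and $d$,
\begin{equation}\label{eq_bounds}
g-c\in P\ \Longrightarrow\ F(g)\geq c,\qquad\qquad
d-g\in P\ \Longrightarrow\ F(g)\leq d.
\end{equation}
It follows that $F$ is nonnegative on $P$, that it is the identity on $\R$ (as
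$0\in P$), and that it is finite (apply the last hypothesis to $g$ and $-g$).

If $c<F(g)$, then $c-g\notin P$ by~\eqref{eq_bounds}, so $g-c\in P$. If also
$c'<F(h)$, then $g+h-(c+c')\in P$, and hence $F(g+h)\geq c+c'$. Symmetrically, if
$d>F(g)$ and $d'>F(h)$, then $d+d'-(g+h)\in P$, and hence $F(g+h)\leq d+d'$.
Therefore $F(g+h)=F(g)+F(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
We apply Lemma~\ref{lm_separation}, with the subgroup $\{(\hat c,c):c\in\R\}$ in
the role of $\R$. For $c\geq0$, the element $(\hat c,c)$ is a dominance pair, and
for $c<0$ it lies outside $C$ by Lemma~\ref{lm_consistent}. Moreover,
$(\hat X-\hat Y,t)+(\hat d,d)$ is a dominance pair for large $d$. So there is an
additive $F\colon\Gamma\to\R$ with $F\geq0$ on $C$ and $F(\hat c,c)=c$.

The map $t\mapsto F(0,t)$ is additive, and nonnegative for $t\geq0$. Hence
$F(0,t)=\tau t$ for some $\tau\geq0$. The map $f[X]=F(\hat X,0)$ is additive, is
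monotone because $F\geq0$ on dominance pairs, and satisfies $f[c]=(1-\tau)c$.
Since $f[1]\geq f[0]$, we have $\tau\leq1$. We can thus write $f=(1-\tau)\Phi$
for a monotone additive statistic $\Phi$: for $\tau<1$ this defines $\Phi$, and
for $\tau=1$ we have $f=0$ by~\eqref{eq_order} and may take $\Phi=\E$.

Now fix any game $G$, solution $p\in S(G)$ and player $i$, and write
$\varphi(a)=\Phi[u_i(a,p_{-i})]$. As $F\geq0$ on revealed pairs, for all
$a,b\in A_i$ and $t\in\R$,
\begin{equation}\label{eq_key}
p_i(b)<\ee^t\,p_i(a)\qquad\Longrightarrow\qquad
(1-\tau)\big(\varphi(b)-\varphi(a)\big)\leq\tau t.
\end{equation}

Suppose $\tau=0$. If $p_i(a)>0$, then for each $b$ the premise of~\eqref{eq_key}
holds for large $t$, so $\varphi(b)\leq\varphi(a)$. Thus $p\in\Nash_\Phi(G)$.

Suppose $\tau>0$, and let $\lambda=(1-\tau)/\tau\geq0$. By~\eqref{eq_key},
$p_i(b)\geq\ee^tp_i(a)$ for every $t<\lambda(\varphi(b)-\varphi(a))$. Letting $t$
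increase to this bound gives
\[
p_i(b)\,\ee^{-\lambda\varphi(b)}\geq p_i(a)\,\ee^{-\lambda\varphi(a)}.
\]
Since $a$ and $b$ are arbitrary, equality holds, and
$p\in\LQRE_{\lambda\Phi}(G)$.

Neither $\tau$ nor $\Phi$ depends on $G$, $p$ or $i$, so one correspondence,
$\Nash_\Phi$ or $\LQRE_{\lambda\Phi}$, contains $S$. It is nonempty in every game
because $S$ is, and so it is an SRE.
\end{proof}

\begin{remark}
The theorem does not require a formula for $\Phi$, but one follows at once. The
proof is unchanged if lotteries are taken to be all compactly supported
distributions, and it then defines $\Phi$ on that larger domain. There, by
\citet*[Theorem~1]{mpst}, every monotone additive statistic equals
$\int K_z[X]\,\mathrm{d}\mu(z)$ for a probability measure $\mu$ on
$[-\infty,\infty]$, where $K_z[X]=\hat X(z)/z$ is extended by continuity to
$z=0,\pm\infty$.
\end{remark}

\section{Proof of Theorem~\ref{th_class}}\label{ap_class}

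Repeat the proof of Theorem~\ref{th_main}, forming revealed pairs only from games
in $\cG$. The axioms enter only through Lemma~\ref{lm_consistent}, where they are
applied to permutations and composites of games that witness revealed pairs.
These games lie in $\cG$ because $\cG$ is closed. Hence \eqref{eq_key} holds for
every $G\in\cG$, and the two cases that follow it give the two alternatives of
the theorem. \qed

\end{document}
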